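\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\II}{\mathcal I}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Pressure and expansions of Thomas--Fermi ions]
{Pressure and expansions of Thomas--Fermi ions: a five-dimensional
variational approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We investigate how the Thomas--Fermi energy of a molecule depends on the
positions of its nuclei. We prove that the pressure of every positive
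molecular ion is strictly positive. For neutral molecules this was shown by
Benguria and Lieb in 1978. We also prove Lieb's conjecture, that the total
energy decreases and the electronic energy increases under an expansion of
the nuclei, for every expansion that can be carried out continuously in
$\RR^5$. This covers all expansions of at most six nuclei and all
expansions from or to a planar configuration. The proofs rest on an exact
variational principle for the Thomas--Fermi energy in five dimensions.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $R=(R_1,\dots,R_K)$ $(K\geq2)$ be a configuration of distinct points of
$\RR^3$, carrying fixed charges $z_1,\dots,z_K>0$ with sum $Z$.

The electrostatic potential of the corresponding Thomas--Fermi molecule
solves the semilinear problem
\begin{equation}\label{pde}
-\Delta\phi+4\pi(\phi-\mu)_+^{3/2}=4\pi\sum_{j}z_j\delta_{R_j}
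\quad\mbox{in }\RR^3,\qquad \phi(x)\to0\ \mbox{ as }|x|\to\infty,
\end{equation}
where $\mu\geq0$ is a parameter. The mathematical theory of \eqref{pde} is
due to Lieb--Simon \cite{ls}; see also Lieb \cite{l81} and
B\'enilan--Brezis \cite{bb}.

Problem \eqref{pde} comes from a constrained minimization. Put
$r_{ij}=|R_i-R_j|$ and
\begin{equation}\label{vud}
V(x)=V_R(x)=\sum_j\frac{z_j}{|x-R_j|},\quad
U(R)=\sum_{i<j}\frac{z_iz_j}{r_{ij}},\quad
D(\alpha,\beta)=\iint\frac{d\alpha(x)\,d\beta(x')}{|x-x'|}.
\end{equation}
The \emph{electronic energy} of $\lambda$ electrons is
\begin{equation}\label{defe}
e(\lambda,R)=\inf\Big\{\frac35\int\rho^{5/3}-\int V\rho+\frac12D(\rho,\rho):
\ 0\leq\rho\in L^1\cap L^{5/3}(\RR^3),\ \int\rho=\lambda\Big\},
\end{equation}
and the \emph{total energy} is $E(\lambda,R)=e(\lambda,R)+U(R)$. We always
take $0<\lambda\leq Z$, the range in which the infimum is attained. The
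molecule is \emph{neutral} if $\lambda=Z$, and then $\mu=0$. It is a
\emph{positive ion} if $\lambda<Z$. In that case $\mu>0$ and the electrons
occupy a bounded region with a free boundary.

Teller \cite{te} discovered that this model does not bind atoms into
molecules. A rigorous proof is in \cite{ls}, and the long range repulsion
of neutral atoms was determined by Brezis--Lieb \cite{brl}. Teller's
theorem compares a molecule with infinitely separated atoms. The
corresponding local question, raised in \cite{ls}, is the sign of the
\emph{pressure}
\[
P(\lambda,\ell)=-\frac1{3\ell^2}\,\frac{d}{d\ell}E(\lambda,\ell R),
\qquad \ell>0.
\]
Bal\'azs \cite{ba} had treated two equal nuclei. Benguria and Lieb
\cite{bl} proved that the pressure and the compressibility of every
\emph{neutral} molecule are positive.

A configuration $R'$ is an \emph{expansion} of $R$ if
$|R_i'-R_j'|\geq|R_i-R_j|$ for all $i,j$. It is \emph{congruent} to $R$ if
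all these inequalities are equalities. In his survey, Lieb
\cite[Section~IV]{l81} conjectured that, for every expansion and every
$\lambda$,
\begin{equation}\tag{$C_1$}
E(\lambda,R')\leq E(\lambda,R)\quad\mbox{and}\quad
e(\lambda,R')\geq e(\lambda,R),
\end{equation}
and also that
\begin{equation}\tag{$C_2$}
\lambda\longmapsto E(\lambda,R)-E(\lambda,R')\ \mbox{ is non-increasing.}
\end{equation}
Benguria \cite{be} established $(C_1)$ for two nuclei, and for certain
special displacements of several nuclei. For the Schr\"odinger operator
with a single electron, the analogue of the inequality for $e$ was proved
for dilations in \cite{ls78} and for all expansions in \cite{l82}. In
Thomas--Fermi theory, as far as we know, even the case of a dilation of an
ion has remained open. The later account \cite{l00} still records the
positivity of the pressure only for neutral molecules.

Our purpose is to settle the problem of the pressure for all ions, and to
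prove $(C_1)$ for a large class of expansions. This class includes
expansions that cannot be performed by a monotone motion in physical space.

We need one more definition. Let $\CC_n$ be the set of $K$-tuples of
distinct points of $\RR^n$, and identify $\RR^3$ with
$\RR^3\times\{0\}\subset\RR^5$. Given $R,R'\in\CC_3$, we call $R'$ a
\emph{continuous expansion of $R$ in $\RR^n$} if there is a continuous
rectifiable path in $\CC_n$ which starts at a configuration congruent to
$R$, ends at one congruent to $R'$, and along which every mutual distance
is non-decreasing.

We begin with the forces on the nuclei.

\begin{theorem}\label{t1}
Let $0<\lambda\leq Z$. Then $E(\lambda,\cdot)$ is of class $C^1$ on
$\CC_3$, and
\begin{equation}\label{force}
-\nabla_{R_i}E(\lambda,R)=\sum_{j\neq i}c_{ij}(\lambda,R)\,(R_i-R_j),
\qquad 0<c_{ij}=c_{ji}<\frac{z_iz_j}{r_{ij}^3},
\end{equation}
with coefficients that are continuous in $R$ and strictly decreasing in
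$\lambda$. Consequently:
\begin{enumerate}
\item[{\rm (i)}] the pressure is strictly decreasing in $\lambda$, and
\[
0<P(Z,\ell)\leq P(\lambda,\ell)<\frac{U(R)}{3\ell^4}
\qquad\mbox{for all }\ell>0;
\]
\item[{\rm (ii)}] $(C_1)$ and $(C_2)$ hold whenever $R'$ is a continuous
expansion of $R$ in $\RR^3$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{t1} removes the assumption of neutrality from the pressure
theorem of \cite{bl}, and it gives a new proof in the neutral case. It also
shows that $E(\lambda,\cdot)$ has no critical point. Thus a Thomas--Fermi
ion has no metastable configuration, which does not follow from Teller's
theorem.
\end{remark}

The next result lets the nuclei travel through two auxiliary dimensions.
The energies that are compared are still the three-dimensional ones.

\begin{theorem}\label{t2}
Let $0<\lambda\leq Z$ and $R,R'\in\CC_3$. If $R'$ is a continuous expansion
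of $R$ in $\RR^5$ and is not congruent to $R$, then
\[
E(\lambda,R')<E(\lambda,R)\quad\mbox{and}\quad e(\lambda,R')>e(\lambda,R).
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $R'$ be any expansion of $R$ such that the points
$(R_j,R_j')\in\RR^6$ lie in an affine hyperplane. Then $(C_1)$ holds for
all $\lambda\in(0,Z]$, with strict inequalities unless $R'$ is congruent to
$R$. The hypothesis is satisfied in each of the following cases:
\begin{enumerate}
\item[{\rm (i)}] $K\leq6$;
\item[{\rm (ii)}] at least one of $R$ and $R'$ is planar;
\item[{\rm (iii)}] the displacements $R_j'-R_j$ lie in a plane.
\end{enumerate}
\end{corollary}

\begin{remark}
Some expansions in $\RR^3$ are not continuous in $\RR^5$ (see \cite{ctz}),
so we do not prove $(C_1)$ in full. We obtain $(C_2)$ only under the
hypothesis of Theorem~\ref{t1}~(ii), and we do not treat the
compressibility of ions.
\end{remark}

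Both theorems come from the identity
\begin{equation}\label{intro}
e(\lambda,R)=\min_\sigma\Big\{\frac{16\pi^2}{27}\int_{\RR^5}
\frac{\sigma^3}{\Gamma^2}-\int_{\RR^5}V\sigma+\frac12D(\sigma,\sigma)\Big\},
\qquad \Gamma=|X|^{-3}*\Big(\sum_jz_j\delta_{R_j}-\sigma\Big),
\end{equation}
where $\sigma$ runs over a class of densities on $\RR^5$ with mass
$\lambda$ and $\Gamma>0$ (see Proposition~\ref{var}). The kernel in $V$ and
$D$ is still the reciprocal of the distance. Dimension five enters because
the Coulomb force $X/|X|^3$ is $X$ times the Newtonian kernel of $\RR^5$.
The first term in \eqref{intro} is convex and homogeneous of degree one in
$(\sigma,\Gamma)$. Hence, unlike $\int\rho^{5/3}$, it does not increase when
the electron cloud is divided among the nuclei and the pieces are moved
separately.

Two older ideas lie behind this method. The first comes from the
Kneser--Poulsen conjecture on unions of balls. Csik\'os \cite{cs} wrote the
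derivative of the volume as a non-negative combination of the derivatives
of the distances. Bezdek and Connelly \cite{bc} showed that a continuous
motion in two more dimensions is enough, and the passage from
Theorem~\ref{t2} to Corollary~\ref{cor} is essentially theirs. For recent
progress on volumes we refer to \cite{abpr,wp}, and for internal energies
of Gaussian convolutions to \cite{al}. The second idea is the dimensional
reduction of Parisi and Sourlas \cite{ps} (see also \cite{klp}), which
relates a field theory in dimension $d$ to a random equation in dimension
$d+2$. Formula \eqref{intro} is a deterministic relation of the same kind
(see Remark~\ref{psrem}). We prove it directly and use no result from these
works.

\medskip
Section~\ref{s21} recalls what we need about Thomas--Fermi minimizers and
Green functions. Section~\ref{s22} introduces the functional in
\eqref{intro} and estimates its change when the nuclei move. In
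Section~\ref{s3} we prove \eqref{intro} and study the minimizer.
Theorem~\ref{t1} is proved in Section~\ref{s4}, and Theorem~\ref{t2} and
its corollary in Section~\ref{s5}.

\section{Preliminaries}

\subsection{Properties of minimizers and of Green functions}\label{s21}

We use the following facts from Thomas--Fermi theory.

\begin{proposition}[see Section~II of \cite{ls} or of \cite{l81}]\label{tf}
Let $R\in\CC_3$.
\begin{enumerate}
\item[{\rm (i)}] For $0<\lambda\leq Z$, problem \eqref{defe} has a unique
minimizer $\rho$, and there is a unique $\mu=\mu(\lambda,R)\geq0$ such that
\begin{equation}\label{tfe}
\rho=\big(V-|x|^{-1}*\rho-\mu\big)_+^{3/2}.
\end{equation}
\item[{\rm (ii)}] The function $\mu(\cdot,R)$ is strictly decreasing on
$(0,Z]$, and $\mu(Z,R)=0$.
\item[{\rm (iii)}] If $\rho\in L^1\cap L^{5/3}(\RR^3)$ solves \eqref{tfe}
for some $\mu\geq0$, then $\lambda:=\int\rho\in(0,Z]$, $\rho$ is the
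minimizer for this $\lambda$, and $\mu=\mu(\lambda,R)$.
\end{enumerate}
\end{proposition}

Points of $\RR^5$ are written $X=(x,y)$, with $x\in\RR^3$ and $y\in\RR^2$.
The formulas \eqref{vud} are used in $\RR^5$ without change. Let
$G(X)=|X|^{-3}$. In $\RR^5$ we have
\begin{equation}\label{ker}
-\Delta G=8\pi^2\delta_0,\qquad -\Delta|X|^{-1}=2G,\qquad
G*G=4\pi^2|X|^{-1}.
\end{equation}
The last identity shows that $D(\tau,\tau)\geq0$ whenever
$D(|\tau|,|\tau|)<\infty$.

Let $\QQ$ be the class of measurable functions $q$ on $\RR^5$ such that
\[
0\leq q(X)\leq C\Big(1+\sum_{a\in A}|X-a|^{-1/2}\Big)\quad\mbox{a.e.}
\]
for some constant $C$ and some finite set $A$, both depending on $q$. Note
that $\QQ\subset L^3+L^\infty$. For $q\in\QQ$ and $X\neq Y$ we set
\begin{equation}\label{fk}
G_q(X,Y)=8\pi^2\int_0^\infty p_t(X-Y)\,
\mathbb E^t_{X,Y}\exp\Big(-8\pi^2\int_0^tq(B_s)\,ds\Big)\,dt.
\end{equation}
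Here $p_t$ is the kernel of $e^{t\Delta}$ and $B$ is the associated
Brownian bridge from $X$ to $Y$ in time $t$. By the Feynman--Kac formula
(see, e.g., \cite{cz}), $G_q$ is $8\pi^2$ times the Green function of
$-\Delta+8\pi^2q$.

\begin{proposition}\label{green}
Let $q\in\QQ$ and $X\neq Y$.
\begin{enumerate}
\item[{\rm (i)}] $0<G_q(X,Y)=G_q(Y,X)\leq G_0(X,Y)=G(X-Y)$. If
$\widetilde q\in\QQ$, $\widetilde q\geq q$ and $\widetilde q\neq q$ on a
set of positive measure, then $G_{\widetilde q}(X,Y)<G_q(X,Y)$.
\item[{\rm (ii)}] If $q=q_1+q_2$ with $\|q_1\|_3+\|q_2\|_\infty\leq M$, and
$|X-Y|\leq M$, then $G_q(X,Y)\geq c(M)>0$.
\item[{\rm (iii)}] We have $\int q\,G_q(\cdot,Y)\leq1$ and
\begin{equation}\label{res}
G_q(X,Y)+\int G(X-Y')\,q(Y')\,G_q(Y',Y)\,dY'=G(X-Y).
\end{equation}
\item[{\rm (iv)}] Let $H=\sum_j\alpha_jG(\cdot-Y_j)$ be a finite sum with
$\alpha_j>0$. If $u\geq0$ and $u+G*(qu)=H$ a.e., then
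$u=\sum_j\alpha_jG_q(\cdot,Y_j)$ a.e.
\end{enumerate}
\end{proposition}

\begin{proof}
These facts are standard, and we only indicate the arguments. The variable
$B_s$ has a positive Gaussian density whose $L^{3/2}$ norm is
$C(s(t-s)/t)^{-5/6}$. Hence
\[
\mathbb E^t_{X,Y}\int_0^tq(B_s)\,ds\leq Ct^{1/6}\|q_1\|_3+t\|q_2\|_\infty.
\]
Jensen's inequality in \eqref{fk} gives (ii). The same bound, the
positivity of the density and time reversal give (i).

Equation \eqref{res} is Duhamel's formula. It follows from the Markov
property and the identity
$1-e^{-\int_0^th}=\int_0^th(s)e^{-\int_s^th}\,ds$, with
$h(s)=8\pi^2q(B_s)$. If we multiply \eqref{res} by $|X|^3$ and let
$|X|\to\infty$, Fatou's lemma gives the bound in (iii).

In (iv), the difference $w$ of the two functions satisfies $|w|\leq H$ and
$\Delta w=8\pi^2qw\in L^1_{\rm loc}$. By Kato's inequality \cite{ka}, $|w|$
is subharmonic in $\RR^5$. Its averages over large balls tend to zero, so
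$w=0$.
\end{proof}

\subsection{Auxiliary results}\label{s22}

\begin{lemma}\label{comp}
Let $R^n\to R$ in $\CC_5$, let $0\leq q_n\leq V_{R^n}^{1/2}$, and fix $j$.
\begin{enumerate}
\item[{\rm (i)}] A subsequence of $G_{q_n}(\cdot,R_j^n)$ converges a.e.
\item[{\rm (ii)}] If $q_n\to q$ a.e.\ and $X_n\to X\neq R_j$, then
$G_{q_n}(X_n,R_j^n)\to G_q(X,R_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u_n=G_{q_n}(\cdot,R_j^n)$. Then $u_n=G*(\delta_{R_j^n}-q_nu_n)$ and
$\|q_nu_n\|_1\leq1$. So $(u_n)$ is bounded in $W^{1,1}_{\rm loc}$, which
yields (i).

For (ii), consider any subsequence along which $u_n\to u$ a.e. The
functions
\[
Y\longmapsto G(X_n-Y)\,V_{R^n}^{1/2}(Y)\,G(Y-R_j^n)
\]
have singularities of order at most $7/2$, so they are bounded in
$L^{4/3}_{\rm loc}$. At infinity they are uniformly $O(|Y|^{-13/2})$.
Vitali's theorem in \eqref{res} gives
$u_n(X_n)\to G(X-R_j)-G*(qu)(X)$. Taking constant sequences $X_n$, we see
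from Proposition~\ref{green}~(iv) that $u=G_q(\cdot,R_j)$ a.e. By
\eqref{res}, the limit of $u_n(X_n)$ is then $G_q(X,R_j)$, whatever the
subsequence.
\end{proof}

A function on $\RR^5$ is \emph{cylindrical} if it depends only on $x$ and
$t=|y|$. For such a function $u\geq0$ we define
\[
\II u(x,y)=\frac1{2\pi}\int_{|y'|>|y|}u(x,y')\,dy'
=\int_{|y|}^\infty u(x,t)\,t\,dt .
\]
For instance, $\II G=|X|^{-1}$. We use the same notation for radial
functions on $\RR^2$.

\begin{lemma}\label{leib}
If $a,b\in L^1(\RR^2)$ are radial, then
\begin{equation}\label{l1}
\II(a*b)=(\II a)*b+a*(\II b)\quad\mbox{everywhere in }\RR^2.
\end{equation}
In particular,
\begin{equation}\label{l2}
\frac1{2\pi}\int_{\RR^2}a\,\int_{\RR^2}b=\int_{\RR^2}(b\,\II a+a\,\II b).
\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{l1} are continuous bilinear maps of $(a,b)$ into the
bounded continuous functions, so we may take $a,b\in C_c^\infty$. Since
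$\nabla\II a=-ya$ and $y(a*b)=(ya)*b+a*(yb)$, the two sides have the same
gradient. Both have compact support, so they agree. Formula \eqref{l2} is
\eqref{l1} at $y=0$.
\end{proof}

To a pair $(R,q)\in\CC_5\times\QQ$ we attach
\[
\gamma_j=z_jG_q(\cdot,R_j),\qquad \sigma_j=q\gamma_j,\qquad
\nu_j=z_j\delta_{R_j}-\sigma_j,
\]
\[
\Gamma=\sum_j\gamma_j,\qquad \sigma=\sum_j\sigma_j=q\Gamma,\qquad
W=\sum_jz_jG(\cdot-R_j).
\]
We call $\int\sigma$ the \emph{mass} of the pair. By
Proposition~\ref{green}, the mass is at most $Z$, and
\begin{equation}\label{nu}
G*\nu_j=\gamma_j\quad\mbox{and}\quad G*|\nu_j|\leq2z_jG(\cdot-R_j)
\qquad\mbox{in }\RR^5\setminus\{R_j\}.
\end{equation}
In particular, $0<\Gamma=W-G*\sigma\leq W$ away from the nuclei. We define
\begin{equation}\label{defF}
\FF(R,q)=\kappa\int q^3\Gamma-\int V\sigma+\frac12D(\sigma,\sigma),
\qquad\kappa=\frac{16\pi^2}{27}.
\end{equation}
All three terms are finite. Indeed, $q^3\Gamma$ and $V\sigma$ have finitely
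many singularities, of order at most $9/2$, and are $O(\sigma)$ at
infinity. Moreover, $G*\sigma\leq W$ and \eqref{ker} give
$|X|^{-1}*\sigma\leq V$, so that $D(\sigma,\sigma)\leq\int V\sigma$. Both
$\FF$ and the mass are invariant under the isometries of $\RR^5$.

The next lemma says that the screened charges $\nu_i$ and $\nu_j$ repel
each other along the line through their nuclei.

\begin{lemma}\label{pair}
Let $(R,q)\in\CC_5\times\QQ$, $i\neq j$, and let $a\in\RR^5$ satisfy
$|a|\leq r_{ij}/2$. Then
\[
\Big|\iint\frac{d\nu_i(X)\,d\nu_j(Y)}{|X-Y+a|}-D(\nu_i,\nu_j)
+z_iz_jG_q(R_i,R_j)\,a\cdot(R_i-R_j)\Big|
\leq\frac{32z_iz_j|a|^2}{r_{ij}^3}.
\]
\end{lemma}

\begin{proof}
The Hessian of $|\xi|^{-1}$ has norm $2G(\xi)$. Hence, for $\xi\neq0,-a$,
\[
\Big|\frac1{|\xi+a|}-\frac1{|\xi|}+a\cdot\xi\,G(\xi)\Big|
\leq2|a|^2\int_0^1(1-s)\,G(\xi+sa)\,ds.
\]
Using the inequality in \eqref{nu} twice, we find for $0\leq s\leq1$
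\[
\iint G(X-Y+sa)\,d|\nu_i|(X)\,d|\nu_j|(Y)\leq4z_iz_jG(R_i-R_j+sa)
\leq\frac{32z_iz_j}{r_{ij}^3}.
\]
It remains to compute the linear term. Since
$|X|G(X-R_j)\leq C(1+G(X-R_j))$, it follows from \eqref{nu} that
$|X|G(X-Y)$ is integrable for $|\nu_i|\otimes|\nu_j|$. The same holds for
$|Y|G(X-Y)$. By Fubini's theorem and \eqref{nu},
\begin{align*}
\iint(X-Y)\,G(X-Y)\,&d\nu_i(X)\,d\nu_j(Y)
=\int X\gamma_j\,d\nu_i-\int Y\gamma_i\,d\nu_j\\
&=z_i\gamma_j(R_i)R_i-\int Xq\gamma_i\gamma_j\,dX
-z_j\gamma_i(R_j)R_j+\int Yq\gamma_i\gamma_j\,dY\\
&=z_iz_jG_q(R_i,R_j)\,(R_i-R_j).\qedhere
\end{align*}
\end{proof}

For $v\in(\RR^5)^K$ we write $|v|=\max_j|v_j|$.

\begin{lemma}[Moving the nuclei]\label{move}
Let $(R,q)\in\CC_5\times\QQ$ with $r_{ij}\geq\delta>0$ for all $i\neq j$,
and let $\widehat R=R+v$ with $|v|\leq\delta/4$. There exists
$\widehat q\in\QQ$ with the following properties, where hats refer to the
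pair $(\widehat R,\widehat q)$:
\begin{enumerate}
\item[{\rm (i)}] for a.e.\ $X$, $\widehat q(X)$ is a convex combination of
the numbers $q(X-v_j)$;
\item[{\rm (ii)}] $\int\widehat\sigma=\int\sigma$ and
$\int\widehat q^{\,3}\,\widehat\Gamma\leq\int q^3\Gamma$;
\item[{\rm (iii)}] with $C=65Z^2\delta^{-3}$,
\begin{align}
\FF(\widehat R,\widehat q)+U(\widehat R)&\leq\FF(R,q)+U(R)
-\frac12\sum_{i<j}z_iz_jG_q(R_i,R_j)(\widehat r_{ij}^{\,2}-r_{ij}^2)
+C|v|^2,\label{m1}\\
\FF(\widehat R,\widehat q)&\leq\FF(R,q)
+\frac12\sum_{i<j}z_iz_j\big[r_{ij}^{-3}-G_q(R_i,R_j)\big]
(\widehat r_{ij}^{\,2}-r_{ij}^2)+C|v|^2.\label{m2}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
We let each nucleus carry its own cloud, and set
\[
\widehat\Gamma=\sum_j\gamma_j(\cdot-v_j),\qquad
\widehat\sigma=\sum_j\sigma_j(\cdot-v_j),\qquad
\widehat q=\widehat\sigma/\widehat\Gamma.
\]
Then (i) holds, and so $\widehat q\in\QQ$. By \eqref{nu},
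$\widehat\Gamma+G*(\widehat q\,\widehat\Gamma)
=\sum_jz_jG(\cdot-\widehat R_j)$. Proposition~\ref{green}~(iv) shows that
$\widehat\Gamma$ and $\widehat\sigma$ are indeed the functions attached to
$(\widehat R,\widehat q)$. Jensen's inequality gives
$\widehat q^{\,3}\,\widehat\Gamma\leq\sum_j(q^3\gamma_j)(\cdot-v_j)$, and
(ii) follows.

We now split the Coulomb terms as
\[
U(R)-\int V\sigma+\frac12D(\sigma,\sigma)
=\sum_j\Big[\frac12D(\sigma_j,\sigma_j)-z_jD(\delta_{R_j},\sigma_j)\Big]
+\sum_{i<j}D(\nu_i,\nu_j).
\]
The same formula holds for $(\widehat R,\widehat\sigma)$, with $R_j$,
$\sigma_j$ and $\nu_j$ translated by $v_j$. The brackets do not change. To
the last sum we apply Lemma~\ref{pair} with $a=v_i-v_j$. Since
$|a|\leq2|v|$, $G_q(R_i,R_j)\leq\delta^{-3}$ and
\begin{equation}\label{sq}
2a\cdot(R_i-R_j)=\widehat r_{ij}^{\,2}-r_{ij}^2-|a|^2,
\end{equation}
we obtain \eqref{m1}. The convexity of $s\mapsto s^{-1/2}$ gives
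\[
U(R)-U(\widehat R)\leq\frac12\sum_{i<j}z_iz_jr_{ij}^{-3}
(\widehat r_{ij}^{\,2}-r_{ij}^2),
\]
so \eqref{m2} follows from \eqref{m1}.
\end{proof}

\section{Characterization of the electronic energy in five dimensions}
\label{s3}

In this section $R\in\CC_3$, so that $W$ is cylindrical and $\II W=V$. For
$\mu\geq0$ we put
\[
f(s)=f_\mu(s)=\frac1{2\pi}(s-\mu)_+^{3/2},\qquad\mbox{so that}\qquad
f'(s)=\frac3{4\pi}(s-\mu)_+^{1/2}.
\]
The constant $\kappa$ is chosen so that, for $p\geq0$ and $s\in\RR$,
\begin{equation}\label{young}
\kappa p^3+\mu p\geq ps-f(s),\qquad\mbox{with equality if }p=f'(s).
\end{equation}
We call $q\in\QQ$ a \emph{lift} for $(\mu,R)$ if $q$ is cylindrical and
\[
q=f_\mu'(\phi),\qquad\mbox{where }\phi:=\II\Gamma
\]
and $\Gamma$ is attached to $(R,q)$. Since $0\leq\phi\leq V$, a lift
satisfies $q\leq V^{1/2}$.

\begin{proposition}\label{ex}
For each $\mu\geq0$ a lift exists. Every lift has the following properties.
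\begin{enumerate}
\item[{\rm (i)}] $\II\sigma=f(\phi)$, and
$\rho(x):=\int_{\RR^2}\sigma(x,y)\,dy=(\phi(x,0)-\mu)_+^{3/2}$ is a
solution of \eqref{tfe} in $L^1\cap L^{5/3}(\RR^3)$.
\item[{\rm (ii)}] The function $\psi:=V-\phi=\II(G*\sigma)$ is continuous
on $\RR^5$, tends to $0$ at infinity, and
\begin{equation}\label{star}
\psi=|X|^{-1}*\sigma+G*f(\phi),\qquad \psi(\cdot,0)=|x|^{-1}*\rho.
\end{equation}
\item[{\rm (iii)}] In $\{y\neq0\}$ the function $\phi$ is of class $C^2$,
and
\begin{equation}\label{deg}
\Delta\phi-\frac{2\,y\cdot\nabla_y\phi}{|y|^2}=4\pi(\phi-\mu)_+^{3/2}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The cylindrical functions $u$ with $0\leq u\leq W$ form a closed, bounded
and convex subset $\mathcal S$ of $L^1(\RR^5,e^{-|x|}\,dx\,dy)$. Define
$T:\mathcal S\to\mathcal S$ by
\[
Tu=\sum_jz_jG_{f'(\II u)}(\cdot,R_j).
\]
By Lemma~\ref{comp}~(i) and dominated convergence, $T(\mathcal S)$ is
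relatively compact. If $u_n\to u$ in $\mathcal S$, then every subsequence
has a further subsequence along which $\II u_n\to\II u$ a.e. Hence $T$ is
continuous by Lemma~\ref{comp}~(ii). Schauder's theorem provides a fixed
point $u$, and $f'(\II u)$ is a lift.

Now let $q$ be any lift. The density $\sigma$ is integrable, and locally
bounded away from the nuclei, so $\Gamma=W-G*\sigma$ is $C^1$ away from the
nuclei. For $t=|y|>0$ we have $\partial_t\phi=-t\Gamma$, and therefore
$\partial_tf(\phi)=-t\sigma$. As $f(\phi)\to0$ when $t\to\infty$, this
gives $\II\sigma=f(\phi)$. At $y=0$ we get the formula for $\rho$ in (i).
Integration in $y$ yields
\[
\psi(x,0)=\frac1{2\pi}\int_{\RR^2}(G*\sigma)(x,y)\,dy
=\int_{\RR^3}\frac{\rho(x')}{|x-x'|}\,dx',
\]
so $\rho$ solves \eqref{tfe}. It belongs to $L^1\cap L^{5/3}$ because
$\int\rho\leq Z$ and $\rho\leq V^{3/2}$.

Apply \eqref{l1} to $a=G(x-x',\cdot)$ and $b=\sigma(x',\cdot)$, and
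integrate in $x'$. All terms are non-negative, and we obtain
$\II(G*\sigma)=(\II G)*\sigma+G*(\II\sigma)$. This completes \eqref{star}.
We have $\sigma\leq V^{1/2}W\in L^{4/3}_{\rm loc}$ and
$f(\phi)\leq V^{3/2}\in L^3_{\rm loc}$, while $|X|^{-1}\in L^4_{\rm loc}$
and $G\in L^{3/2}_{\rm loc}$. Since $0\leq\psi\leq V$, both convolution
integrals converge at infinity, locally uniformly in $X$. Thus both are
finite and continuous on $\RR^5$, and (ii) follows.

Away from the nuclei, \eqref{ker} and \eqref{star} give
$\Delta\phi=8\pi^2f(\phi)-2\Gamma$. By elliptic regularity, $\phi$ is $C^2$
there. Since $y\cdot\nabla_y\phi=-|y|^2\Gamma$, we obtain \eqref{deg}.
\end{proof}

\begin{remark}\label{psrem}
The pair $(\phi,\Gamma)$ solves
\[
-\Delta\phi+8\pi^2f(\phi)=2\Gamma,\qquad
-\Delta\Gamma+8\pi^2f'(\phi)\Gamma=8\pi^2\sum_jz_j\delta_{R_j}
\qquad\mbox{in }\RR^5.
\]
These are the classical field equations of the action of Parisi and Sourlas
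\cite{ps}, with point sources.
\end{remark}

\begin{proposition}\label{mono}
If $q_1$ and $q_2$ are lifts for $(\mu_1,R)$ and $(\mu_2,R)$, and
$\mu_1\leq\mu_2$, then $q_2\leq q_1$. In particular, the lift is unique.
\end{proposition}

\begin{proof}
The function
$d=(\phi_2-\mu_2)-(\phi_1-\mu_1)=\psi_1-\psi_2+\mu_1-\mu_2$ is continuous
on $\RR^5$ and has a non-positive limit at infinity. In $\RR^3$ we have
$\Delta_xd(\cdot,0)=4\pi(\rho_2-\rho_1)$, which is non-negative where
$d(\cdot,0)>0$. Hence $d(\cdot,0)\leq0$.

Suppose that $d$ has a positive maximum. The set where it is attained is
compact and lies in $\{d>0\}\subset\{y\neq0\}$. By \eqref{deg}, we have
$\Delta d-2|y|^{-2}y\cdot\nabla_yd\geq0$ in $\{d>0\}$. The strong maximum
principle makes that compact set open, which is impossible. So $d\leq0$,
and $q_2\leq q_1$.
\end{proof}

We denote by $q_{\lambda,R}$ the lift for $(\mu(\lambda,R),R)$. By
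Propositions~\ref{tf} and \ref{ex}~(i), the pair $(R,q_{\lambda,R})$ has
mass $\lambda$, and its marginal $\rho$ is the minimizer in \eqref{defe}.
We can now give the precise form of \eqref{intro}.

\begin{proposition}[Variational principle]\label{var}
For $R\in\CC_3$ and $0<\lambda\leq Z$,
\[
e(\lambda,R)=\FF(R,q_{\lambda,R})
=\min\{\FF(R,\widetilde q):\ \widetilde q\in\QQ\mbox{ and }
(R,\widetilde q)\mbox{ has mass }\lambda\}.
\]
\end{proposition}

\begin{proof}
Let $\Gamma,\sigma,\phi,\psi,\rho$ belong to $q=q_{\lambda,R}$. Let
$\widetilde\Gamma,\widetilde\sigma$ belong to a competitor $\widetilde q$,
which need not be cylindrical. The number
\[
M=\int Wf(\phi)=\sum_jz_j\,(G*f(\phi))(R_j)
\]
is finite by Proposition~\ref{ex}~(ii). Take $p=\widetilde q$ and $s=\phi$
in \eqref{young}, multiply by $\widetilde\Gamma=W-G*\widetilde\sigma$ and
integrate. With \eqref{star}, this gives
\[
\kappa\int\widetilde q^{\,3}\,\widetilde\Gamma+\mu\lambda
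\geq\int\widetilde\sigma\,\big(\phi+G*f(\phi)\big)-M
=\int V\widetilde\sigma-D(\widetilde\sigma,\sigma)-M.
\]
Therefore
\[
\FF(R,\widetilde q)+\mu\lambda\geq
\frac12D(\widetilde\sigma-\sigma,\widetilde\sigma-\sigma)
-\frac12D(\sigma,\sigma)-M,
\]
with equality for $\widetilde q=q$. So $q$ is a minimizer, and
\begin{equation}\label{val}
\FF(R,q)+\mu\lambda=-\frac12D(\sigma,\sigma)-M.
\end{equation}

To compute the right-hand side, put $w=G*\sigma$, so that
$M=\int\Gamma f(\phi)+\int wf(\phi)$. Since $t\Gamma=-\partial_t\phi$,
\[
\int_{\RR^5}\Gamma f(\phi)=2\pi\int_{\RR^3}\int_0^{\phi(x,0)}f(s)\,ds\,dx
=\frac25\int_{\RR^3}\rho^{5/3}.
\]
Next, apply \eqref{l2} to $a=\sigma(x,\cdot)$ and $b=w(x,\cdot)$, and
integrate in $x$. Using $\II w=\psi$, $\II\sigma=f(\phi)$ and \eqref{star},
we find
\[
D(\rho,\rho)=\int_{\RR^3}\rho\,\psi(\cdot,0)
=\int_{\RR^5}\big(\sigma\psi+wf(\phi)\big)
=D(\sigma,\sigma)+2\int_{\RR^5}wf(\phi).
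\]
Hence the right-hand side of \eqref{val} equals
$-\frac25\int\rho^{5/3}-\frac12D(\rho,\rho)$. This is
$e(\lambda,R)+\mu\lambda$, because \eqref{tfe} gives
$\int\rho^{5/3}=\int V\rho-D(\rho,\rho)-\mu\lambda$.
\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{s4}

For $R\in\CC_3$ and $i\neq j$, define
\[
c_{ij}(\lambda,R)=z_iz_j\,G_{q_{\lambda,R}}(R_i,R_j).
\]
The proof consists of four steps.

\smallskip
\emph{Step} 1. We have $0<c_{ij}=c_{ji}<z_iz_jr_{ij}^{-3}$, and $c_{ij}$ is
strictly decreasing in $\lambda$.

Let $0<\lambda_1<\lambda_2\leq Z$. Propositions~\ref{tf}~(ii) and
\ref{mono} give $0\leq q_{\lambda_1,R}\leq q_{\lambda_2,R}$. No two of
these three functions agree a.e., since the corresponding masses are $0$,
$\lambda_1$ and $\lambda_2$. The claim follows from
Proposition~\ref{green}~(i).

\smallskip
\emph{Step} 2. The coefficient $c_{ij}$ is continuous in $R$.

Let $R^n\to R$ in $\CC_3$, and put $\mu_n=\mu(\lambda,R^n)$ and
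$q_n=q_{\lambda,R^n}$. The sequence $(\mu_n)$ is bounded, because
\eqref{tfe} gives, when $\mu_n>0$,
\[
\lambda\leq\int_{\RR^3}(V_{R^n}-\mu_n)_+^{3/2}
\leq K\int_{\RR^3}\Big(\frac Z{|x|}-\mu_n\Big)_+^{3/2}dx=C\mu_n^{-3/2}.
\]
By Lemma~\ref{comp}~(i), every subsequence has a further subsequence along
which $\mu_n\to\mu_*$ and $\Gamma_n\to\Gamma_*$ a.e. Dominated convergence
in $y$ gives $\phi_n(x,y)\to\II\Gamma_*(x,y)$ for a.e.\ $x$ and all $y$.
Hence $q_n\to q_*:=f_{\mu_*}'(\II\Gamma_*)$ a.e. By Lemma~\ref{comp}~(ii),
$\Gamma_*$ is attached to $(R,q_*)$. So $q_*$ is the lift for $(\mu_*,R)$,
and the marginals satisfy $\rho_n\to\rho_*$ a.e.\ in $\RR^3$.

If $\mu_*>0$, then for large $n$ the $\rho_n$ are supported in a fixed ball
and are bounded in $L^{5/3}$, so $\int\rho_*=\lambda$. If $\mu_*=0$, then
Proposition~\ref{tf} and Fatou's lemma give
$Z=\int\rho_*\leq\lambda\leq Z$. In both cases $\int\rho_*=\lambda$, and so
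$q_*=q_{\lambda,R}$. Lemma~\ref{comp}~(ii) with $X_n=R_i^n$ now shows that
$c_{ij}(\lambda,R^n)\to c_{ij}(\lambda,R)$.

\smallskip
\emph{Step} 3. The function $E(\lambda,\cdot)$ is $C^1$ and satisfies
\eqref{force}.

Put $F_i(R)=\sum_{j\neq i}c_{ij}(\lambda,R)(R_i-R_j)$. Apply
Lemma~\ref{move} to $(R,q_{\lambda,R})$ and a small $v\in(\RR^3)^K$. By
Proposition~\ref{var}, \eqref{m1} and \eqref{sq},
\[
E(\lambda,R+v)\leq E(\lambda,R)-\sum_iF_i(R)\cdot v_i+C|v|^2,
\]
with $C$ locally uniform in $R$. Exchanging $R$ and $R+v$, we get
\[
E(\lambda,R+v)\geq E(\lambda,R)-\sum_iF_i(R+v)\cdot v_i-C|v|^2.
\]
The $F_i$ are continuous by Step~2, and the claim follows.

\smallskip
\emph{Step} 4. Assertions (i) and (ii) hold.

By \eqref{force},
\[
P(\lambda,\ell)=\frac1{3\ell}\sum_{i<j}c_{ij}(\lambda,\ell R)\,r_{ij}^2,
\]
so Step~1 gives (i). For (ii), take a Lipschitz parametrization $R(t)$,
$0\leq t\leq1$, of the expansion in $\RR^3$. Then
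\begin{align*}
E(\lambda,R)-E(\lambda,R')
&=\frac12\sum_{i<j}\int_0^1c_{ij}(\lambda,R(t))\,
\frac{d}{dt}r_{ij}^2(t)\,dt,\\
e(\lambda,R')-e(\lambda,R)
&=\frac12\sum_{i<j}\int_0^1\Big[\frac{z_iz_j}{r_{ij}^3(t)}
-c_{ij}(\lambda,R(t))\Big]\frac{d}{dt}r_{ij}^2(t)\,dt.
\end{align*}
The derivatives are non-negative, so $(C_1)$ and $(C_2)$ follow from
Step~1. \qed

\section{Proof of Theorem~\ref{t2}}\label{s5}

We carry a minimizer along the path in small steps. Let $S(t)$,
$0\leq t\leq1$, be any continuous rectifiable path in $\CC_5$ with
$S(0)\in\CC_3$, and put $s_{ij}(t)=|S_i(t)-S_j(t)|$. These distances have a
positive lower bound $\delta$. Take a partition $0=t_0<\dots<t_m=1$ so fine
that the increments $v^n=S(t_{n+1})-S(t_n)$ satisfy $|v^n|\leq\delta/4$.

Start from $q^0=q_{\lambda,S(0)}$, and let $q^{n+1}$ be the function given
by Lemma~\ref{move} for the pair $(S(t_n),q^n)$ and the displacement $v^n$.
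Every pair $(S(t_n),q^n)$ has mass $\lambda$. The numbers
\[
g_{ij}^n=G_{q^n}(S_i(t_n),S_j(t_n))
\]
satisfy $0\leq g_{ij}^n\leq s_{ij}^{-3}(t_n)$. Since the path is continuous
and has finite length,
\begin{equation}\label{qv}
\sum_n|v^n|^2\to0\quad\mbox{as the mesh of the partition tends to }0.
\end{equation}

\smallskip
\emph{Step} 1. There exist $\tau\in(0,1]$ and $c>0$, independent of the
partition, such that
\begin{equation}\label{unif}
c\leq g_{ij}^n\leq s_{ij}^{-3}(t_n)-c\qquad\mbox{whenever }t_n\leq\tau.
\end{equation}

By Lemma~\ref{move}~(ii), $\int(q^n)^3\Gamma^n\leq A:=\int(q^0)^3\Gamma^0$.
For each nucleus $l$, H\"older's inequality for the measure
$\gamma_l^n\,dY$ gives
\[
(G*\sigma_l^n)(X)\leq A^{1/3}
\Big(\int\frac{z_l\,dY}{|X-Y|^{9/2}\,|Y-S_l(t_n)|^3}\Big)^{2/3}
=C\,|X-S_l(t_n)|^{-5/3}.
\]
Now $\Gamma^n\geq\gamma_l^n=z_lG(\cdot-S_l(t_n))-G*\sigma_l^n$. So there is
$\ep>0$, independent of $n$ and of the partition, such that
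$\Gamma^n\geq1$ on each ball $B(S_l(t_n),3\ep)$. By
Proposition~\ref{ex}~(ii), $q^0$ tends to infinity at the nuclei. After
decreasing $\ep$, we also have $q^0\geq1$ on each ball $B(S_l(0),3\ep)$.

Choose $\tau$ so that the length of $S$ on $[0,\tau]$ is at most $\ep$, and
put $\omega=\bigcup_lB(S_l(0),2\ep)$. Let $t_n\leq\tau$. Then
$\Gamma^n\geq1$ on $\omega$. By Lemma~\ref{move}~(i), $q^n(X)$ is a convex
combination of values of $q^0$ at points within distance $\ep$ of $X$.
Recalling that $q^0\leq V_{S(0)}^{1/2}$, we deduce
\[
\int_\omega(q^n)^3\leq A,\qquad q^n\geq1\ \mbox{ in }\omega,\qquad
q^n\leq(Z/\ep)^{1/2}\ \mbox{ outside }\omega.
\]
By Proposition~\ref{green}~(ii), $G_{q^n}(X,Y)\geq c_1>0$ for all distinct
$X,Y\in\omega$, with $c_1$ independent of $n$ and of the partition. The
points $S_l(t_n)$ lie in $\omega$. Thus $g_{ij}^n\geq c_1$, and \eqref{res}
gives
\[
s_{ij}^{-3}(t_n)-g_{ij}^n\geq c_1\int_\omega G(S_i(t_n)-Y)\,dY
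\geq\frac{c_1|\omega|}{({\rm diam}\,\omega)^3}.
\]
This proves \eqref{unif}. From now on, all partitions contain $\tau$.

\smallskip
\emph{Step} 2. We have $E(\lambda,R')<E(\lambda,R)$.

Let $S$ be the given expansion in $\RR^5$. Discard the initial interval on
which $S(t)$ is congruent to $R$, reparametrize, and apply an isometry of
$\RR^5$. We may then assume that $S(0)=R$ and that $S(t)$ is not congruent
to $R$ for any $t>0$.

An isometry of $\RR^5$ maps $S(1)$ to $R'$. Hence Proposition~\ref{var}
gives
\[
\FF(S(0),q^0)=e(\lambda,R),\qquad \FF(S(1),q^m)\geq e(\lambda,R').
\]
We add the inequalities \eqref{m1} over the partition. All increments of
$s_{ij}^2$ are non-negative, so \eqref{unif} yields
\[
E(\lambda,R')\leq E(\lambda,R)
-\frac c2\sum_{i<j}z_iz_j\big[s_{ij}^2(\tau)-s_{ij}^2(0)\big]
+C\sum_n|v^n|^2.
\]
The sum over $i<j$ is positive and does not depend on the partition. The
claim follows from \eqref{qv}.

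\smallskip
\emph{Step} 3. We have $e(\lambda,R)<e(\lambda,R')$.

This time let $S$ be the reversed path, normalized as in Step~2. Thus
$S(0)=R'$, the configuration $S(t)$ is not congruent to $R'$ for $t>0$, and
$S(1)$ is congruent to $R$. All increments of $s_{ij}^2$ are now
non-positive. Adding the inequalities \eqref{m2}, and using
Proposition~\ref{var} and \eqref{unif} for this path, we find
\[
e(\lambda,R)\leq e(\lambda,R')
-\frac c2\sum_{i<j}z_iz_j\big[s_{ij}^2(0)-s_{ij}^2(\tau)\big]
+C\sum_n|v^n|^2.
\]
We conclude again by \eqref{qv}, and Theorem~\ref{t2} is proved. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
After translating $R$ and $R'$, the points $\xi_j=(R_j,R_j')$ lie in a
five-dimensional linear subspace $H$ of $\RR^3\times\RR^3$. Choose
orthonormal coordinates $\xi^{(1)},\dots,\xi^{(5)}$ on $H$ which
diagonalize the quadratic form $(x,x')\mapsto|x|^2$. There are numbers
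$a_k\in[0,1]$ such that, for $\xi=(x,x')\in H$,
\[
|x|^2=\sum_{k=1}^5a_k(\xi^{(k)})^2,\qquad
|x'|^2=\sum_{k=1}^5(1-a_k)(\xi^{(k)})^2.
\]
Define
\[
S_j(t)=\Big(\sqrt{(1-t)a_k+t(1-a_k)}\;\xi_j^{(k)}\Big)_{1\leq k\leq5}
\in\RR^5,\qquad 0\leq t\leq1.
\]
Each coordinate is continuous and monotone in $t$, so the path is
rectifiable. Moreover,
\[
|S_i(t)-S_j(t)|^2=(1-t)\,|R_i-R_j|^2+t\,|R_i'-R_j'|^2.
\]
Hence $R'$ is a continuous expansion of $R$ in $\RR^5$. If the two
configurations are congruent, their energies coincide. Otherwise
Theorem~\ref{t2} applies.

Finally, any six points of $\RR^6$ lie in an affine hyperplane. In cases
(ii) and (iii) there is a unit vector $\theta\in\RR^3$ for which one of
$\theta\cdot R_j$, $\theta\cdot R_j'$ and $\theta\cdot(R_j'-R_j)$ is
independent of $j$, and this gives the required hyperplane.
\end{proof}

\end{document}
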